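# Shorter Every Time: The Length of Valid Just-ID IV Intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Anderson–Rubin (AR) interval is the standard remedy for a weak instrument in just-identified IV, and its extra length is usually taken to be the price of validity. We show that this interval is inadmissible for length. At every confidence level, an explicit confidence set with exact coverage is strictly shorter in every sample in which AR is bounded. Its coverage stays exact after screening on the first-stage sign. At the 95% level, it is also shorter than the conventional interval whenever the first-stage $F$ is at least 38, whatever the degree of endogeneity. We then characterize, to order $1/F$, all lengths that valid confidence sets can attain. For a normal critical value $z\ge\sqrt3$, the smallest worst-case penalty relative to the conventional interval is $(z^2-9/2)/F$, against $z^2/F$ for AR, and our construction attains it. For large $F$, validity therefore costs no length at confidence levels below 96.6%, and must cost some at higher levels.

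## 1 Introduction

Since Staiger and Stock (1997) and Dufour (1997), it has been well understood that conventional instrumental variables (IV) intervals can undercover badly. With one instrument and one endogenous variable (just-ID IV), the remedy has seemed settled. The interval of Anderson and Rubin (1949), which here coincides with that of Fieller (1940), has exact coverage. It inverts a uniformly most powerful unbiased test (Moreira, 2009), and Andrews, Stock, and Sun (2019) recommend reporting it as a matter of course.

The objection to AR is length. Angrist and Kolesár (2024) note that at $F=16$ it is 15–32% longer than the conventional interval. They argue that endogeneity is seldom high enough to justify this expense. Lee, McCrary, Moreira, and Porter (2022) prefer not to restrict endogeneity. They find that the usual 95% interval then needs $F>104.7$, and they widen it for smaller $F$. Behind this debate is a question that neither paper answers: how short can a valid interval be?

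We first show that AR can be beaten in every sample. We construct a confidence set with exact coverage that is strictly shorter than AR whenever AR is bounded. Angrist and Kolesár find numerically that screening on the estimated first-stage sign does little harm to conventional coverage. For our set, this screening has no effect on coverage at all.

The gain can eliminate the whole length penalty. When $F\ge38$, our 95% set lies strictly inside an interval of conventional length whose center is moved slightly away from OLS. A smaller $F$ suffices when the data rule out high endogeneity.

We then show where the gains stop. To order $1/F$, a length can be attained by a valid procedure if and only if a one-dimensional integral inequality holds. This gives a sharp constant for the cost of validity. The cost changes sign at the 96.6% level, so the 95% result has no counterpart at 99%.

The closest earlier work is Lee, McCrary, Moreira, Porter, and Yap (2023a). Their $VtF$ intervals are shorter than AR in all 89 specifications they examine. They report that $VtF$ and conditional Wald intervals appear to be almost always shorter than AR (see also Lee et al., 2023b). Credit for discovering that AR can be beaten in this way belongs to them. To our knowledge, neither a proof of dominance nor a sharp lower bound on length has been available. Koschat (1987) proves that Fieller's solution is the only exact one within a certain class, which does not contain our procedure.

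Several of our tools are borrowed. Conditioning on a sufficient statistic for the first stage follows Moreira (2003), and conditioning on a sign through a truncated normal follows Lee, Sun, Sun, and Taylor (2016). Unequal tail probabilities are used to shorten intervals by Pratt (1963) and Yu and Hoff (2018). Wang et al. (2021) modify the denominator in Fieller's formula, obtaining bounded intervals with approximate coverage. The link between admissibility and differential operators comes from point estimation (Brown, 1971; Levit, 1980; Ghosh and Sinha, 1981).

Section 2 describes the model. Section 3 gives the construction and its finite-sample properties. Section 4 derives the limits on length, and Section 5 concludes. All proofs are in the appendix.

## 2 Setup

We use the normal model of Angrist and Kolesár (2024), which is the limit under weak-instrument asymptotics. The reduced-form and first-stage estimates satisfy

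$$
\begin{pmatrix}\hat\delta\\ \hat\pi\end{pmatrix}\sim\mathcal N\left(\begin{pmatrix}\pi\beta\\ \pi\end{pmatrix},\ \Sigma=\begin{pmatrix}\sigma_{\hat\delta}^2&\sigma_{\hat\delta\hat\pi}\\ \sigma_{\hat\delta\hat\pi}&\sigma_{\hat\pi}^2\end{pmatrix}\right),\tag{1}
$$

with $\Sigma$ known and positive definite. Write $t_1=\hat\pi/\sigma_{\hat\pi}$, $F=t_1^2$, and $\hat\beta_{IV}=\hat\delta/\hat\pi$. Let $\beta_{WOLS}=\sigma_{\hat\delta\hat\pi}/\sigma_{\hat\pi}^2$, which is the weak-instrument OLS estimand under homoskedasticity.

Each candidate value of $\beta$ determines an AR statistic and a degree of endogeneity:

$$
t_{AR}(\beta)=\frac{\hat\delta-\beta\hat\pi}{\sigma(\beta)},\qquad 
\rho(\beta)=\frac{\sigma_{\hat\pi}(\beta_{WOLS}-\beta)}{\sigma(\beta)},\qquad 
\sigma(\beta)^2=\sigma_{\hat\delta}^2-2\beta\sigma_{\hat\delta\hat\pi}+\beta^2\sigma_{\hat\pi}^2 .
$$

At the true $\beta$, $t_{AR}$ is standard normal and has correlation $\rho$ with $t_1$. Estimated endogeneity is $\hat\rho=\rho(\hat\beta_{IV})$, and the usual standard error is $\hat\sigma_{IV}=\sigma(\hat\beta_{IV})/|\hat\pi|$.

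Fix $\alpha\in(0,1)$ and let $z=\Phi^{-1}(1-\alpha/2)$. The conventional interval has length $L_W=2z\hat\sigma_{IV}$. The AR set $\{\beta:|t_{AR}(\beta)|\le z\}$ has infinite length when $F\le z^2$. Otherwise it is an interval of length $L_{AR}$, where

$$
\frac{L_{AR}}{L_W}=\frac{\sqrt{F(F-z^2+z^2\hat\rho^2)}}{F-z^2}=1+\frac{z^2(1+\hat\rho^2)}{2F}+O(F^{-2}).\tag{2}
$$

A confidence set $C$, assumed jointly measurable in the data and $\beta$, is *valid* if it covers with probability at least $1-\alpha$ for all $(\beta,\pi)$. Every valid set has infinite expected diameter (Gleser and Hwang, 1987; Dufour, 1997), so we compare lengths sample by sample. Our upper bounds apply to the diameter, and hence to the smallest interval containing the set. Our lower bounds apply to its Lebesgue measure, $|C|$.

## 3 Length in Finite Samples

### 3.1 Beating Anderson–Rubin

The construction has one tuning constant, $0<\kappa\le\min\{3,z^2\}$. Let $H(c)=(c+\sqrt{c^2-4\kappa})/2$ be the larger solution of $u+\kappa/u=c$, and let $q_0=2z+\kappa/z$. Define

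$$
a(q)=\begin{cases}0,&q\le q_0,\\ H(q-z),&q>q_0,\end{cases}
\qquad
A(q)=q+\Phi^{-1}\big(\Phi(a(q)-q)+(1-\alpha)\Phi(q)\big).\tag{3}
$$

For a candidate $\beta\ne\beta_{WOLS}$, evaluate $\rho$ and $t_{AR}$ at $\beta$ and put

$$
u=\frac{|t_1|}{|\rho|},\qquad q=\operatorname{sign}(t_1)\,\frac{t_1-\rho\,t_{AR}}{|\rho|}.
$$

The set $C_\kappa$ contains $\beta$ if and only if

$$
a(q)\le u\le A(q).\tag{4}
$$

It contains $\beta_{WOLS}$ if and only if AR does.

**Theorem 1.** *Consider model (1), with any $\alpha\in(0,1)$ and $0<\kappa\le\min\{3,z^2\}$.*

*(a) For all $(\beta,\pi)$, $C_\kappa$ has coverage exactly $1-\alpha$, both unconditionally and conditional on the sign of $t_1$.*

*(b) In every sample with $F>z^2$, $\operatorname{diam}C_\kappa<L_{AR}$.*

For intuition, note that $t_{AR}(\beta)$ flattens as $\beta$ moves away from $\beta_{WOLS}$. A change in the critical value therefore moves the endpoint far from OLS more than it moves the endpoint near OLS. AR gives these endpoints equal error probabilities. Rule (4) gives more to the far one, where it saves more length. The work lies in making this trade pay in every sample at once.

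Theorem 1 is consistent with the optimality of the AR test. Test (4) is not unbiased, and $C_\kappa$ is in general not a subset of the AR interval. Pratt's (1961) identity ties power to expected length, but here both expected lengths are infinite.

### 3.2 When the Conventional Length Suffices

The choice $\kappa=z^2/2$ also beats the conventional interval. When $F>z^2$, let $\bar\rho<1$ be the largest value of $|\rho(\beta)|$ over the AR interval. This can be read from the confidence interval for endogeneity that Angrist and Kolesár report.

**Theorem 2.** *Consider model (1) with $\kappa=z^2/2$. Let $F^*=38$ if $\alpha=0.05$, and $F^*=15$ if $\alpha=0.10$. Suppose that $F>z^2$ and $F\ge F^*\bar\rho^{\,2}$, as is always the case when $F\ge F^*$. Then $\operatorname{diam}C_\kappa<L_W$, and $C_\kappa$ is contained in the interval*

$$
\beta_{WOLS}+\frac{1+\lambda}{1+\lambda^2}\,(\hat\beta_{IV}-\beta_{WOLS})\ \pm\ z\hat\sigma_{IV},\qquad \lambda=\frac{z^2}{2F}.\tag{5}
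$$

An analyst can therefore report (5) when the condition holds and $C_\kappa$ when it fails. Coverage is then at least $1-\alpha$, with or without sign-screening, and no bound on endogeneity is assumed. At $F=38$, the recentering increases the gap between IV and OLS by about 5%. Because $\bar\rho^{\,2}\ge z^2/F$ (Appendix A.1), the 95% condition holds automatically whenever $\bar\rho\le0.56$.

Table 1 illustrates the magnitudes. At $F=16$, the AR penalty of 15–32% becomes a penalty of 10% at extreme $\hat\rho$ and a small gain at $\hat\rho=0$.

**Table 1.** Length of 95% intervals relative to the conventional interval.

| | $F=10$ | $F=16$ | $F=25$ | $F=38$ |
|---|---|---|---|---|
| AR, $\hat\rho=0$ | 1.274 | 1.147 | 1.087 | 1.055 |
| $C_{z^2/2}$, $\hat\rho=0$ | 0.983 | 0.991 | 0.996 | 0.998 |
| AR, $\hat\rho\to\pm1$ | 1.624 | 1.316 | 1.182 | 1.112 |
| $C_{z^2/2}$, $\hat\rho\to\pm1$ | 1.275 | 1.103 | 1.033 | 0.996 |

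*Notes:* Entries are numerical evaluations of (2) and (4). The proofs do not use them.

## 4 The Price of Validity

### 4.1 The Length Frontier

The intervals above agree to first order as $F$ grows, and differ at order $1/F$. Call a continuous function $P$ on $(-1,1)$ an *attainable penalty* if some valid confidence set satisfies

$$
\frac{|C|}{L_W}\le 1+\frac{P(\hat\rho)+o(1)}{F}\quad\text{as }t_1\to+\infty,
$$

uniformly for $\hat\rho$ in compact subsets of $(-1,1)$. By (2), AR attains $z^2(1+\rho^2)/2$. The benchmark turns out to be

$$
P_*(\rho)=\frac{z^2(1+\rho^2)}{2}-3-\frac32\rho^2 .
$$

**Theorem 3.** *Consider model (1). A continuous function $P$ is an attainable penalty if and only if*

$$
\int_{-\infty}^{\infty}\Big\{2g'(\tau)^2+\big[P(\tanh\tau)-P_*(\tanh\tau)\big]g(\tau)^2\Big\}\,d\tau\ \ge\ 0\tag{6}
$$

*for every smooth, compactly supported $g$. When (6) holds, $P$ is attained with exact coverage. Condition (6) remains necessary if coverage is required only for $\pi$ above an arbitrary positive constant, either unconditionally or conditional on $t_1>0$.*

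Condition (6) describes how length can be traded across values of $\hat\rho$. A saving relative to $P_*$ at some values must be repaid at others. The last sentence of the theorem shows that knowing the first-stage sign, or a lower bound on instrument strength, does not move this frontier.

### 4.2 Where the Free Lunch Ends

The next result places $C_\kappa$ relative to the frontier.

**Theorem 4.** *Consider model (1).*

*(a) For $0<\kappa\le\min\{3,z^2\}$, uniformly over all $\hat\rho\in(-1,1)$,*

$$
\frac{\operatorname{diam}C_\kappa}{L_W}=1+\frac{P_\kappa(\hat\rho)}{F}+O(F^{-3/2}),\qquad 
P_\kappa(\rho)=\frac{z^2}{2}-\kappa+\frac{z^2+\kappa^2-4\kappa}{2}\,\rho^2 .
$$

*In particular, if $z^2\ge3$, then $C_3$ attains $P_*$, whose supremum is $z^2-9/2$.*

*(b) If $P$ is attainable and $P\le P_*$, then $P=P_*$. Every attainable $P$ satisfies $\limsup_{\rho\to1}P(\rho)\ge z^2-9/2$.*

*(c) If $z^2<9/2$, there is a valid interval that is shorter than the conventional interval in all samples with $F$ above a finite threshold. If $z^2>9/2$, every valid set is longer than the conventional interval in some samples with arbitrarily large $F$.*

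For $z^2\ge3$, then, $C_3$ minimizes the worst-case penalty, and no valid procedure improves on it to order $1/F$. At 95%, the optimal worst-case penalty is $-0.66/F$, against $3.84/F$ for AR. At 99%, these figures are $2.13/F$ and $6.63/F$. The dividing line, $z^2=9/2$, corresponds to a confidence level of 96.6%.

## 5 Summary and Conclusions

The length of the AR interval overstates the cost of validity in just-ID IV. An explicit alternative with exact coverage is shorter whenever AR is bounded. At the 95% level, the cost disappears once $F\ge38$, and often sooner. An analyst with such a first stage can keep the usual interval length without taking a position on endogeneity, provided the interval is recentered.

These results have limits. Coverage is exact in model (1), although the length comparisons are algebraic and hold for any estimate of $\Sigma$. The gains concern the length of an interval for $\beta$. They do not imply uniformly higher power, or shorter intervals for nonlinear transformations of $\beta$. The optimality of $C_3$ is to order $1/F$, and we do not claim that it is admissible in finite samples or always shorter than $VtF$. We also leave open the smallest possible value of $F^*$ and the boundary case $z^2=9/2$.

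## Appendix A: Derivations and Proofs

### A.1 Canonical Form

Let $s=(\sigma_{\hat\delta}^2/\sigma_{\hat\pi}^2-\beta_{WOLS}^2)^{1/2}$, and put

$$
x=t_1,\qquad y=\frac{\beta_{WOLS}\hat\pi-\hat\delta}{s\sigma_{\hat\pi}},\qquad b=\frac{\beta_{WOLS}-\beta}{s},\qquad R=\sqrt{x^2+y^2}.
$$

Then $(x,y)$ is normal with mean $(\pi/\sigma_{\hat\pi})(1,b)$ and identity covariance. Moreover,

$$
\rho=\frac{b}{\sqrt{1+b^2}},\qquad S(b):=-t_{AR}=\frac{y-bx}{\sqrt{1+b^2}},\qquad \hat\rho^2=\frac{y^2}{R^2}.
$$

We measure lengths in units of $b$, so that $L_W=2zR/x^2$. For any $x'>z$, the set $\{b:|y-bx'|\le z\sqrt{1+b^2}\}$ is the interval

$$
\frac{x'y}{D}\pm\frac{z\sqrt{y^2+D}}{D},\qquad D=x'^2-z^2.\tag{A.1}
$$

Setting $x'=x$ gives the AR interval, $[b_L,b_U]$.

Rule (4) is invariant under $(x,y)\mapsto(-x,-y)$ and under $(y,b)\mapsto(-y,-b)$. When $F>z^2$ we may therefore take $x>z$ and $y\ge0$. In that case $S>-z$ if and only if $b<b_U$, and $S<z$ if and only if $b>b_L$. The positive $b$ with $\rho=z/x$ has $S\ge-z$, which shows that $\bar\rho\ge z/x$.

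Define $h(q)=q+z-A(q)$. For $q>q_0$, let $d=\kappa/a(q)$. Then $a(q)>z$ and $q=a(q)+z+d$. By (3),

$$
\Phi(h(q)-z)=\begin{cases}\alpha\Phi(q),&q\le q_0,\\ \alpha-\Phi(-z-d)+(1-\alpha)\Phi(-q),&q>q_0.\end{cases}\tag{A.2}
$$

The right side lies in $(0,1)$, so $A$ is well defined. By log-concavity of $\Phi$, the ratio $\Phi(q-c)/\Phi(q)$ increases in $q$ for each $c>0$. Taking $c=z$ shows that $A(q)\le z$ for $q\le0$.

Now let $x>z$ and $b>0$, with $y$ of either sign. Then $u=x/\rho>z$ and $q=u+S$. The function $u+\kappa/u$ increases on $[z,\infty)$ and equals $q_0-z$ at $u=z$. Hence $u\ge a(q)$ is equivalent to $q-z\le u+\kappa/u$. It follows that

$$
b\in C_\kappa\iff h(q)-z\le S\le z+\kappa/u,\tag{A.3}
$$

and that $b\in C_\kappa$ implies $q>0$. Negative $b$ are handled by symmetry.

### A.2 Two Inequalities

**Lemma 1.** *The function $h$ is bounded below by a positive constant on each compact subset of $(0,\infty)$. If $q>0$ and $h(q)\le\eta\le\min\{q,z\}$, then*

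$$
\eta\,(q+z)(q+2z-\eta)^2\ge\kappa q^2.\tag{A.4}
$$

*Proof.* Let $m=\phi(z)/\Phi(-z)$ and $m_0=\sqrt{2/\pi}$. Log-concavity gives $\Phi(t-z)\le\Phi(-z)e^{mt}$ for all $t$, and $2\Phi(-q)\le e^{-m_0q}$. Extend the definition of $d$ by setting $d=m_0q/m$ for $0<q\le q_0$. In both cases of (A.2) we obtain $e^{mh}\ge2-e^{-md}$.

For $t\ge0$, we have $1-e^{-t}\ge t/(1+t)$ and $\log(1+t)\ge2t/(2+t)$. Combining these gives

$$
h\ge h_0:=(1/d+3m/2)^{-1},
$$

which proves the first claim.

The left side of (A.4) increases in $\eta$ on $[0,(q+2z)/3]$, and this range contains $[0,\min\{q,z\}]$. It thus suffices to take $\eta=h_0\le z$. Put $\gamma=2z-h_0\ge z$. After expanding $(q+z)(q+\gamma)^2/q^2$, it is enough to show

$$
\kappa/h_0\le q+z+2\gamma+(\gamma^2+2\gamma z)/q.\tag{A.5}
$$

The Mills ratio bound $m<z+1/z$ gives $\kappa m<4z$. Also $\kappa m\le4z^2/\sqrt3$. For $z\ge\sqrt3$ this follows from the previous bound. For $z\le\sqrt3$ it follows from $\kappa\le z^2$ and $m<4/\sqrt3$, since $m$ increases in $z$.

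*Case $q>q_0$.* Here $\kappa/h_0=a(q)+3\kappa m/2<q+5z-d$. The right side of (A.5) is at least $q+5z-2d+3z^2/q$, since $h_0\le d$. Because $d\le z\le a(q)$, we have $q\le3a(q)$. Thus $dq\le3\kappa\le3z^2$, which proves (A.5).

*Case $q\le q_0$.* Since $4/(\sqrt3\,m_0)<3$, we have $\kappa/h_0\le3z^2/q+3\kappa m/2$. If $h_0\le z/2$, the right side of (A.5) is at least

$$
q+4z+\frac{21z^2}{4q}\ge\frac{3z^2}{q}+7z,
$$

while $3\kappa m/2<6z$. If $h_0>z/2$, then $h_0<2/(3m)$ forces $zm<4/3$, so $3\kappa m/2<2z$. The right side of (A.5) is at least $3z+3z^2/q$, so (A.5) again holds. ∎

**Lemma 2.** *If $\kappa=z^2/2\le1.923$, then $A(q)<H(q+z)$ for all $q>q_0$.*

*Proof.* Let $u_1=H(q+z)$, $u_2=H(q-z)$, and $G(q)=\Phi(q-u_1)+\Phi(u_2-q)$. By (A.2), it suffices to show that $G<\alpha$. Since $G(q)\to\alpha$ as $q\to\infty$, it suffices to show that $G'>0$.

Write $u_1=\sqrt\kappa\,e^{v+\ell/2}$ and $u_2=\sqrt\kappa\,e^{v-\ell/2}$, where $v>\ell/2>0$. We have $du_i/dq=1+\kappa/(u_i^2-\kappa)$ and $2q=u_1+u_2+\kappa/u_1+\kappa/u_2$. Hence $G'>0$ is equivalent to

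$$
\log\frac{u_1^2-\kappa}{u_2^2-\kappa}>\frac{(q-u_2)^2-(u_1-q)^2}{2}=\kappa\sinh\ell .\tag{A.6}
$$

Let $w=\tanh(\ell/2)$, $X=w^2$, and $c=\coth v$. The left side of (A.6) equals $2\operatorname{artanh}w+2\operatorname{artanh}(cw)$, and $\sinh\ell=2w/(1-X)$.

Subtracting the equations that define $u_1$ and $u_2$ gives $2\sinh v\sinh(\ell/2)=z/\sqrt\kappa=\sqrt2$. Therefore $c^2=\cosh\ell=(1+X)/(1-X)$, and in particular $c\ge1+X$. Consequently,

$$
(1-X)c=\sqrt{1-X^2}\ge1-\tfrac12X^2-\tfrac12X^4,\qquad (1-X)c^3\ge(1+X)^2,\qquad (1-X)c^5\ge(1+X)^4 .
$$

Using $\operatorname{artanh}t\ge t+t^3/3+t^5/5$ and collecting powers of $X$ yields

$$
\frac{1-X}{w}\big[\operatorname{artanh}w+\operatorname{artanh}(cw)\big]\ge2-\frac X3+\frac{7X^2}{30}+\frac{14X^3}{15}.
$$

The minimum of $2-X/3+14X^3/15$ over $X\ge0$ is $2-\frac29\sqrt{5/42}>1.923$. This proves (A.6). ∎

### A.3 Proof of Theorem 1

*Part (a).* At the true $\beta$, the statistic $Q=t_1-\rho t_{AR}$ is independent of $t_{AR}$. Suppose $\rho\ne0$. Given $Q$ and the sign of $t_1$, the value of $q$ is fixed, and $u$ is $\mathcal N(q,1)$ truncated to $(0,\infty)$. By (3), the conditional probability of (4) is

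$$
\frac{\Phi(A(q)-q)-\Phi(a(q)-q)}{\Phi(q)}=1-\alpha .
$$

If $\rho=0$, the test is AR and $t_{AR}$ is independent of $t_1$.

*Part (b).* Take $x>z$ and $y\ge0$. By (A.3) and Lemma 1, every positive $b\in C_\kappa$ has $S>-z$, and so $b<b_U$. By symmetry, every negative $b\in C_\kappa$ has $b>b_L$.

First suppose $y\le z$, so that $b_L\le0<b_U$. Then $C_\kappa\subset[b_L,b_U]$. As $b\to b_U$, we have $S+z\to0$ and $q\to u-z>0$, so $h(q)$ stays bounded away from zero. Thus (A.3) fails near $b_U$, and $\operatorname{diam}C_\kappa<L_{AR}$.

Now suppose $y>z$. Then $b_L>0$ and $C_\kappa\subset(0,b_U)$. Put

$$
\Delta=\frac{\kappa y}{x(x+z)^2}.
$$

We show that $\inf C_\kappa>b_L-\Delta$ and $\sup C_\kappa\le b_U-\Delta$, which completes the proof.

*The endpoint near OLS.* By (A.3), every $b\in C_\kappa$ is at least $b_1$, the positive solution of

$$
y=b_1(x+\kappa/x)+z\sqrt{1+b_1^2}.
$$

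Let $\rho_1=b_1/\sqrt{1+b_1^2}$, so that $y>b_1(x+z/\rho_1)$. The function $bx-y+z\sqrt{1+b^2}$ is convex and vanishes at $b_L$. At $b_1$ it has value $-\kappa b_1/x$ and slope $x+z\rho_1$. Hence

$$
b_L-b_1\le\frac{\kappa b_1}{x(x+z\rho_1)}<\frac{\kappa y}{x(x+z\rho_1)(x+z/\rho_1)}\le\Delta .
$$

*The endpoint far from OLS.* Let $b\in C_\kappa$. If $S(b)>0$, then $b<y/x$, and

$$
b_U-b>b_U-\frac yx=\frac{z\sqrt{1+b_U^2}}{x}>\frac{zy}{x^2}\ge\Delta .
$$

If $S(b)\le0$, put $\eta=S+z$. Then $u=q+z-\eta>z$, so $h(q)\le\eta\le\min\{q,z\}$. Lemma 1 and the inequality $u/(u-z)\ge(q+z)/q$ give

$$
\frac{\eta u}{q(u-z)}\ge\frac{\kappa}{(u+z)^2}.
$$

The function $bx-y-z\sqrt{1+b^2}$ is concave and vanishes at $b_U$. At $b$ it has value $-\eta b/\rho$ and slope $x-z\rho=\rho(u-z)$. Also, since $S\le0$, we have $y=b(x+S/\rho)\le b(x+S\rho)=b\rho q$. Using $\rho=x/u$ and $u\ge x$,

$$
b_U-b\ge\frac{\eta b}{\rho^2(u-z)}\ge\frac{y\,\eta u^3}{x^3q(u-z)}\ge\frac{\kappa y}{x^3}\Big(\frac{u}{u+z}\Big)^2\ge\Delta .\qquad∎
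$$

### A.4 Proof of Theorem 2

Take $x>z$, and let $u_*=\sqrt{F^*}$. As shown in A.3, every $b\in C_\kappa$ satisfies $|b|\le\max\{|b_L|,|b_U|\}$. If $b\neq0$, it therefore has $u\ge x/\bar\rho\ge u_*$. We claim that it also satisfies

$$
u+\kappa/u\le q+z.\tag{A.7}
$$

For $q>q_0$, this follows from $u\le A(q)$ and Lemma 2, since $\kappa<1.921$ at both levels.

Suppose that $q\le q_0$ and (A.7) fails. The ratio $\Phi(q-u)/\Phi(q)$ increases in $q$, so

$$
\frac{\Phi(q-u)}{\Phi(q)}\le\frac{\Phi(\kappa/u-z)}{\Phi(u+\kappa/u-z)}\le\frac{\Phi(\kappa/u_*-z)}{\Phi(u_*+\kappa/u_*-z)} .
$$

For $\alpha=0.05$, the last ratio is at most $\Phi(-1.648)/\Phi(4.5)<0.0498$. For $\alpha=0.10$, it is at most $\Phi(-1.295)/\Phi(2.57)<0.099$. In each case $\Phi(q-u)<\alpha\Phi(q)$. This means $u>A(q)$, a contradiction.

Together, (A.3) and (A.7) give $|S-\kappa\rho/x|\le z$ for every positive $b\in C_\kappa$. The same bound holds for negative $b$ by symmetry, and for $b=0$ by definition. So $C_\kappa$ lies in the interval (A.1) with $x'=x+\kappa/x=x(1+\lambda)$ and $D=F(1+\lambda^2)$. That interval has center $(y/x)(1+\lambda)/(1+\lambda^2)$. Its length is less than $L_W$ because $D>F$. Transforming back to $\beta$ gives (5). ∎

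### A.5 Proof of Theorem 3

Write $(x,y)=R(\cos\hat\theta,\sin\hat\theta)$ and $b=\tan\theta$, with both angles in $(-\pi/2,\pi/2)$. Then

$$
\rho=\sin\theta,\qquad S=R\sin(\hat\theta-\theta),\qquad F=R^2\cos^2\hat\theta,\qquad L_W=\frac{2z\sec^2\hat\theta}{R}.
$$

Define $p(\theta)=\sec^2\theta\,[P(\sin\theta)-z^2(1+\sin^2\theta)/2]$. By (2), a valid set attains $P$ if and only if

$$
|C|\le L_{AR}+\frac{2z\sec^2\hat\theta}{R^3}\,\big[p(\hat\theta)+o(1)\big]\tag{A.8}
$$

as $R\to\infty$, locally uniformly in $\hat\theta$.

Let $\tau=\operatorname{artanh}(\sin\theta)$, so that $d\tau=\sec\theta\,d\theta$. For $f(\theta)=\cos^{3/2}\theta\;g(\tau)$, direct differentiation gives

$$
2\cos^2\theta\,(f'\sec^2\theta)'-pf=\cos^{-1/2}\theta\,\big[2g''-(P-P_*)g\big].\tag{A.9}
$$

Multiplying by $-f\sec^2\theta$ and integrating by parts shows that the integral in (6) equals

$$
\int(2f'^2+pf^2)\sec^2\theta\,d\theta.\tag{A.10}
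$$

**Necessity.** Fix a smooth, compactly supported $g$. Let $K\subset(-\pi/2,\pi/2)$ be a compact interval whose interior contains the support of $f$. We average coverage over the means $M(\cos\theta,\sin\theta)$ with weight $f(\theta)^2\,db$, and let $M\to\infty$. Below, $c$ and $k$ denote positive constants whose values may change.

Under any of the coverage requirements in the theorem, $C$ covers at these means with probability at least $1-\alpha-O(e^{-cM})$. AR covers with probability exactly $1-\alpha$. The data fall outside

$$
\mathcal X_M=\{|R-M|\le\sqrt M,\ \hat\theta\in K\}
$$

with probability $O(e^{-cM})$.

On $\mathcal X_M$, put $t=R(\theta-\hat\theta)$ and $t_0=R\arcsin(z/R)$. For large $M$, the AR interval is $\{|t|\le t_0\}$. The density of $(R,\hat\theta)$ factors as $w_M(R)E$, where

$$
E=\exp\{MR[\cos(t/R)-\cos(t_0/R)]\},\qquad w_M(R)=M\phi(z)\phi(R-M)(1+o(1)),
$$

uniformly on $\mathcal X_M$. Write $\hat f=f(\hat\theta)$ and $\hat f'=f'(\hat\theta)$. As in the Neyman–Pearson lemma,

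$$
\int(1_C-1_{AR})f^2E\,db\le\hat f^2(|C|-L_{AR})+I,
$$

where

$$
I=\int_{|t|>t_0}(f^2E-\hat f^2)_+\,db+\int_{|t|\le t_0}(\hat f^2-f^2E)_+\,db .
$$

Comparing the average coverage of the two sets therefore gives

$$
-O(e^{-cM})\le\iint_{\mathcal X_M}w_M(R)\big[\hat f^2(|C|-L_{AR})+I\big]\,dR\,d\hat\theta.\tag{A.11}
$$

We claim that $R^3I$ is bounded on $\mathcal X_M$, and that for fixed $R-M$ and almost every $\hat\theta$,

$$
R^3I\to4z\hat f'^2\sec^2\hat\theta.\tag{A.12}
$$

Note that $db=\sec^2\theta\,dt/R$, and that $\sec^2\theta$ is bounded wherever the integrand of $I$ is nonzero. Also $|f-\hat f|\le k|t|/R$. We split the range of $t$ in two.

*The range $|t|\le z+1$.* Here $E$ is bounded, $E\ge1$ exactly when $|t|\le t_0$, and $|E-1|\ge c\,\big||t|-t_0\big|$. Since $f^2E-\hat f^2=\hat f^2(E-1)+E(f^2-\hat f^2)$, the integrand is at most

$$
\Big(k|\hat f|/R+k/R^2-c\hat f^2\big||t|-t_0\big|\Big)_+ .
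$$

Its integral over $t$ is $O(R^{-2})$, uniformly in $\hat f$.

If $\hat f\ne0$, the integrand vanishes unless $t$ is within $O(1/R)$ of $\pm t_0$. At $t=\pm(t_0+r/R)$,

$$
R(f^2E-\hat f^2)\to z\,(\pm2\hat f\hat f'-\hat f^2r),
$$

uniformly for bounded $r$. Each endpoint thus contributes a triangle with base $2|\hat f'/\hat f|$ and height $2z|\hat f\hat f'|$. The integral over $t$ is $(4z\hat f'^2+o(1))/R^2$.

*The range $|t|>z+1$.* Here $E\le1-c$ and $E\le ke^{-ct^2}$. A positive integrand requires $|\hat f|\le\sqrt E\,|f|$, and hence $|\hat f|\le k|f-\hat f|$. The integrand is then at most

$$
k|f-\hat f|^2E\le kt^2e^{-ct^2}/R^2,
$$

which integrates to $O(R^{-2})$. If $\hat f\ne0$, the integrand vanishes unless $|t|\ge c|\hat f|R$, so the integral is $o(R^{-2})$.

If $\hat f=\hat f'=0$, then $|f|\le kt^2/R^2$, and both ranges contribute $o(R^{-2})$. The remaining points, where $\hat f=0\ne\hat f'$, are isolated zeros of $f$ and form a null set. This proves the claim.

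Multiply (A.11) by $M^2$, insert (A.8) and (A.12), and apply dominated convergence in $(R-M,\hat\theta)$. The result is that $2z\phi(z)$ times (A.10) is nonnegative, which is (6).

**Sufficiency.** We use a standard fact from Sturm theory (Hartman, 1964, Section XI.6). If $V$ is continuous and $\int(2g'^2+Vg^2)\ge0$ for all smooth, compactly supported $g$, then $2g''=Vg$ has a positive solution on $\mathbb R$.

Take this solution for $V=P-P_*$, and set $f=\cos^{3/2}\theta\,g(\tau)$ and $\nu=-2f'/f$. Then $\nu$ is continuously differentiable, and (A.9) gives

$$
\nu^2/2-\nu'-2\nu\tan\theta=p.\tag{A.13}
$$

Let $T=(x+by)/\sqrt{1+b^2}$, which is independent of $S$ at the true $b$. Put $\xi=\nu(\theta)/T$ if $|T|>|\nu(\theta)|$, and $\xi=0$ otherwise. Accept $b$ when $|S-\xi|\le\chi(\xi)$, where $\chi(\xi)$ is the $1-\alpha$ quantile of $|\mathcal N(\xi,1)|$. Conditioning on $T$ shows that coverage is exact.

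Since $|\xi|<1$, accepted values have bounded $S$. For such values, $\theta=\hat\theta-S/R+O(R^{-3})$ and $T=R+O(R^{-1})$, locally uniformly in $\hat\theta$. Evaluating $\nu$ and $\nu'$ at $\hat\theta$, we obtain

$$
\xi=\frac{\nu}{R}-\frac{S\nu'}{R^2}+o(R^{-2}),\qquad \chi(\xi)=z+\frac{z\nu^2}{2R^2}+o(R^{-2}).
$$

So every accepted $b$ satisfies

$$
|S-\nu/R|\le z\big[1+(\nu^2/2-\nu')/R^2\big]+o(R^{-2}).
$$

For bounded $S$, we have $|db/dS|=R^{-1}\sec^2\hat\theta\,[1-2S\tan\hat\theta/R+O(R^{-2})]$. Relative to the AR range $|S|\le z$, the shift by $\nu/R$ changes length by $-4z\nu\tan\hat\theta\sec^2\hat\theta/R^3$. The change in half-width adds $2z(\nu^2/2-\nu')\sec^2\hat\theta/R^3$. Both statements hold up to $o(R^{-3})$. Their sum, together with (A.13), gives (A.8). ∎

### A.6 Proof of Theorem 4

*Part (a).* Take $y\ge0$ and $x\to\infty$. All error terms below are uniform in $y$. By (A.3), only values of $b$ with $|S|\le2z$ matter. For these, $\rho=\hat\rho+O(F^{-1/2})$.

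For $b>0$, we have $q=u+S$ with $u\ge x$. Expanding (A.2) gives

$$
h=d-zd^2+O(u^{-3}),\qquad d=\frac\kappa u+\frac{\kappa(z-S)}{u^2}+O(u^{-3}).
$$

Substituting in (A.3) and solving for $S$, the acceptance condition becomes

$$
-z\big[1+\kappa(\kappa-2)/u^2\big]+O(u^{-3})\le S-\kappa/u\le z .
$$

Here $1/u^2=\hat\rho^2/F+O(F^{-3/2})$. For $b\le0$, the mirror-image condition applies. In that case $\rho$ and $\hat\rho$ are both $O(F^{-1/2})$, so the $1/u^2$ term is negligible.

Let $x'=x+\kappa/x$. We conclude that $C_\kappa$ contains, and is contained in, intervals of the form

$$
-z\Big[1+\frac{\kappa(\kappa-2)\hat\rho^2}{F}\Big]+O(F^{-3/2})\le\frac{y-bx'}{\sqrt{1+b^2}}\le z+O(F^{-3/2}).
$$

With limits $\pm z$, (A.1) gives a length of

$$
L_W\Big[1+\frac{(z^2-2\kappa)(1+\hat\rho^2)}{2F}+O(F^{-2})\Big].
$$

The solution of $(y-bx')/\sqrt{1+b^2}=c$ is $b=(x'y-c\sqrt{x'^2+y^2-c^2})/(x'^2-c^2)$. For bounded $c$, its derivative in $c$ is $-(L_W/2z)(1+O(F^{-1/2}))$. Adjusting the limits thus adds $L_W[\kappa(\kappa-2)\hat\rho^2/(2F)+O(F^{-3/2})]$. The two terms of order $1/F$ sum to $P_\kappa(\hat\rho)/F$. Finally, $P_3=P_*$, and for $z^2\ge3$ this function is nondecreasing in $\rho^2$.

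*Part (b).* Fix a smooth $g_0$ supported on $[-1,1]$ and equal to one near zero. In (6), take $g(\tau)=g_0((\tau-\tau_n)/n)$. The derivative term is $O(1/n)$.

If $P\le P_*$ and $P\ne P_*$, take $\tau_n=0$. The second term is then below a fixed negative number for large $n$, which contradicts (6).

If $\limsup_{\rho\to1}P(\rho)<z^2-9/2=P_*(1)$, take $\tau_n=2n$. The second term then tends to $-\infty$, which again contradicts (6).

*Part (c).* Suppose $z^2<9/2$, and take $\kappa=\min\{3,z^2\}$. The function $P_\kappa$ is affine in $\rho^2$. If $z^2\ge3$, its endpoint values are $z^2/2-3$ and $z^2-9/2$. If $z^2<3$, they are $-z^2/2$ and $z^2(z^2-4)/2$. All are negative, so by part (a) the smallest interval containing $C_\kappa$ is shorter than $L_W$ for all sufficiently large $F$.

Suppose instead that $z^2>9/2$. A valid set with $|C|\le L_W$ for all large $F$ would attain $P\equiv0$, contradicting part (b). ∎
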